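# One witness for both steps: a short proof of the Huang–Horowitz–Wei selection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Horowitz and Wei showed that the adaptive group Lasso consistently selects the nonzero components of a high-dimensional additive model. We give a short proof of this theorem, under their hypotheses and with a smaller bias term. It rests on one deterministic lemma, proved by minimizing the criterion under a cap on the number of false selections. The same lemma gives the size and error of the initial group Lasso. The original statements about that initial estimator and about the two-step tuning are false as printed. We prove corrected versions and give counterexamples.

## 1. Introduction

### Previous work

The main theorem of Huang, Horowitz and Wei [HHW, Theorems 3–4] gives selection consistency and a convergence rate for the adaptive group Lasso. Their Theorems 1–2 treat the initial group Lasso, and their Corollary 2 combines the two steps. The proofs use six lemmas, bracketing entropy, maximal inequalities, eigenvalue results for spline designs, and the model-size theorem of Wei and Huang [WH].

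There are two established ways to bound the model size from sparse eigenvalues.

1. Zhang and Huang [ZH], followed by [WH], use inverse Gram matrices and continuation in the penalty level. See [BZ, §7.1] for refined Lasso bounds.
2. One can show that the error lies in a cone, derive a restricted eigenvalue or null-space property by sorting coordinates into blocks, bound the error, and then count the selected variables. See [BRT, BC], [LPGT] for groups, and [K] for additive models. Foucart [F] gives a compact version.

Selection consistency then takes a separate primal–dual witness argument, as in [W].

### What is new

Our witness is the best vector with at most $t$ false selections. It is sparse by construction, so sparse eigenvalues apply to it directly. A count then shows that it solves the unconstrained problem. No cone, sorting argument, continuation or matrix inversion is needed. Taking $t=0$ handles the adaptive step, and taking $t>0$ handles the initial step.

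The counting step is standard [BRT, F], and the case $t=0$ is a form of the witness of [W]. Sparsity-restricted Lasso minimizers have also been studied as estimators, by a head–tail argument [Z]. I have not found them used as a witness in this way.

The probability is simpler too. The main theorem needs only a variance computation and two union bounds. Sections 3–4 contain its whole proof. Section 5 proves corrected forms of the remaining results of [HHW], and Section 6 shows why corrections are needed. No result about the Lasso or about random spline designs is quoted.

## 2. Setting and results

We observe $n$ independent copies of $(X,Y)$, where
$$Y=\mu+\sum_{j\in S}f_j(X_j)+\varepsilon,\qquad X\in[0,1]^p,\quad S=\{1,\dots,q\},\quad p=p_n.$$
Put $f_j=0$ for $j\notin S$. The assumptions of [HHW] are:

- **(A1)** $q\ge1$ is fixed, and $\|f_j\|_2>0$ for $j\in S$.
- **(A2)** The errors are centered and sub-Gaussian.
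- **(A3)** $Ef_j(X_j)=0$, and $f_j$ is Hölder of order $d>1/2$.
- **(A4)** $X$ has a continuous density on $[0,1]^p$. Its one-dimensional marginal densities lie between two positive constants.

As in the original proofs, (A2) holds conditionally on the covariates. The nonzero components and the law of $(X_j)_{j\in S}$ do not change with $n$.

We write "whp" for "with probability tending to one", $P_n$ for a sample mean, and $\mathbf X$ for all the observed covariates. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_2$ is the $L^2[0,1]$ norm. Implied constants do not depend on $n$.

**Splines.** Let $\phi=(\phi_1,\dots,\phi_m)'$ be the B-splines of a fixed order at least $d$ on quasi-uniform knots. Assume $m\to\infty$ and $m^2=o(n)$, and put $L=\log(pm)$. We use the following standard facts [dB]:
$$\phi_\ell\ge0,\qquad \sum_\ell\phi_\ell=1,\qquad \int\phi_\ell\lesssim \frac1m,\qquad \|b'\phi\|_2^2\asymp\frac{\|b\|^2}m .$$
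Also, there are splines $s_j$ with $\|f_j-s_j\|_\infty\lesssim m^{-d}$. Take $s_j=0$ for $j\notin S$.

Let $\bar\phi_j=P_n\phi(X_j)$ and $\psi_j=\phi-\bar\phi_j$. Let $Z_j$ be the matrix with rows $\psi_j(X_{ij})'$, and write $Z_N=(Z_j)_{j\in N}$ and $Z=(Z_1,\dots,Z_p)$.

**Estimators.** With $y=(Y_i-\bar Y)_i$, both estimators minimize
$$F(b)=\tfrac12\|y-Zb\|^2+\sum_j\lambda_j\|b_j\|.$$
The group Lasso $\tilde\beta$ has $\lambda_j=\lambda$. The adaptive group Lasso $\hat\beta$ has $\lambda_j=\tau/\|\tilde\beta_j\|$, and blocks with infinite penalty are deleted. In the notation of [HHW], $\lambda_{n1}=2\lambda$ and $\lambda_{n2}=2\tau$. Put $\tilde f_j=\tilde\beta_j'\psi_j$, $\hat f_j=\hat\beta_j'\psi_j$ and $\operatorname{supp}b=\{j:b_j\ne0\}$.

**Two normalizations.** Since $Z_j\mathbf 1=0$, all blocks of a minimizer lie in $V=\mathbf 1^\perp\subset\mathbb R^m$. We therefore work in $V^p$. For $b\in V$,
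$$\min_c\|b'\phi-c\|_2^2\asymp\min_c\|b-c\mathbf 1\|^2/m=\|b\|^2/m.\tag{1}$$
In particular, $\hat f_j\neq0$ exactly when $\hat\beta_j\ne0$. Let $\beta_j$ be the projection onto $V$ of the coefficient vector of $s_j$. For $j\in S$ the function $f_j$ is nonconstant, so $\|\beta_j\|^2\asymp m$.

The columns of $Z$ are centered, so adding a constant to $y$ does not change the minimizers. We may thus take
$$y=Z\beta+\delta+\varepsilon,\qquad \delta_i=\sum_{j\in S}(f_j-s_j)(X_{ij}),\qquad \|\delta\|\lesssim\sqrt n\,m^{-d}.$$

### The main theorem

**Theorem 1** ([HHW, Theorems 3–4]). *Assume (A1)–(A4). Let $\tilde\beta$ be any initial estimator, and suppose that for some $r_n\to\infty$:*

- **(B1)** *$r_n\max_{j\notin S}\|\tilde\beta_j\|=O_P(1)$, and whp $\min_{j\in S}\|\tilde\beta_j\|\gtrsim\min_{j\in S}\|\beta_j\|$.*
- **(B2)** *$\tau=o(n)$ and, if $p>q$, $\sqrt{nL}+nm^{-d-1/2}=o(\tau r_n)$.*

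*Then whp $\hat\beta$ is unique and $\operatorname{supp}\hat\beta=S$. Moreover,*
$$\frac{\|\hat\beta-\beta\|^2}{m}+\sum_j\|\hat f_j-f_j\|_2^2=O_P\Big(\frac mn+m^{-2d}+\frac{\tau^2}{n^2}\Big).$$

The original assumes $\tau m^{1/4}=o(n)$ and has $m\tau^2/n^2$ as its last term. It writes $\log((p-q)m)$ for $L$, which is of the same order.

### The initial step and the two-step procedure

The model-size theorem of [WH], on which [HHW] relies, assumes a sparse Riesz condition. This does not follow from (A1)–(A4). We use its population form.

- **(SRC)** There are constants $0<c_*\le c^*$ and a fixed integer $k\ge(1+\kappa)q$, where $\kappa=c^*/c_*$, such that
$$\frac{c_*}m\|h\|^2\le\operatorname{Var}\sum_jh_j'\phi(X_j)\le\frac{c^*}m\|h\|^2$$
for every $h\in V^p$ with at most $k$ nonzero blocks.

The rank required in [WH] is the larger number $(2+4\kappa)q+1$. We also consider the following condition.

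- **(D)** The joint density of $X$ lies between two positive constants.

Under (D), variances are comparable to variances under the uniform law. By (1), the bounds in (SRC) then hold for every $k$ with the same constants. They also hold for independent covariates.

Put $\omega=n^2m^{-2d-1}/\lambda^2$.

**Theorem 2** (corrected [HHW, Theorems 1–2]). *Assume (A1)–(A4) and $\lambda\ge C_0\sqrt{nL}$, with $C_0$ sufficiently large. Assume either (a) (SRC) and $\omega\to0$, or (b) (D). Then whp $\tilde\beta$ is unique and:*

1. *$|\operatorname{supp}\tilde\beta|\le k$ in case (a), and $|\operatorname{supp}\tilde\beta|\lesssim1+\omega$ in case (b).*
2. *If $m\lambda^2/n^2\to0$, then $S\subset\operatorname{supp}\tilde\beta$.*
3. *$\|\tilde\beta-\beta\|^2/m\lesssim m\lambda^2/n^2+m^{-2d}$.*

*Also, $\sum_j\|\tilde f_j-f_j\|_2^2=O_P(m\lambda^2/n^2+m^{-2d})$.*

The condition $\omega\to0$ is automatic when $m\gtrsim n^{1/(2d+1)}$, and the original proof sets $m=n^{1/(2d+1)}$. That choice, with $\lambda\asymp\sqrt{nL}$, gives [HHW, Corollary 1] under (SRC).

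**Theorem 3** (corrected [HHW, Corollary 2]). *Assume (A1)–(A4), (SRC), $m\asymp n^{1/(2d+1)}$ and $\log p=o(n^{2d/(2d+1)})$. Use the group Lasso as the initial estimator, with $C_0\sqrt{nL}\le\lambda\lesssim\sqrt{nL}$ and $C_0$ sufficiently large. If*
$$m\sqrt L=o(\tau)\qquad\text{and}\qquad\tau\lesssim\sqrt{nm},$$
*then whp $\operatorname{supp}\hat\beta=S$, and $\sum_j\|\hat f_j-f_j\|_2^2=O_P(n^{-2d/(2d+1)})$.*

The choice $\tau=\sqrt{nm}$ is always allowed, so we obtain the rate and the whole range of $p$ claimed in [HHW]. Our window for $\tau$ is the printed one multiplied by $\sqrt m$, the ratio of coefficient norms to function norms.

## 3. The deterministic lemma

Fix an integer $t\ge0$. Call $b\in V^p$ *admissible* if at most $t$ of its blocks outside $S$ are nonzero. Put $g_j=\|Z_j'\varepsilon\|$.

**Lemma 1.** *Let $0<\lambda_j<\infty$ and $a>0$. Suppose $\|Zh\|^2\ge a\|h\|^2$ for all admissible $h$, and put*
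$$D^2=\sum_{j\in S}(\lambda_j+g_j)^2,\qquad \Delta=D/\sqrt a+2\|\delta\|.$$
*Suppose that $\lambda_j\ge g_j$ for $j\notin S$, and that every set $N$ of $t+1$ indices outside $S$ satisfies*
$$\sum_{j\in N}(\lambda_j-g_j)^2>\|Z_N\|^2\Delta^2.\tag2$$
*Then $F$ has a unique minimizer $b$. It is admissible, and*
$$\|b-\beta\|\le\Delta/\sqrt a,\qquad\|Z(b-\beta)-\delta\|\le\Delta.$$

*Proof.* Let $b$ minimize $F$ over the admissible vectors, which form a finite union of subspaces. Put $h=b-\beta$ and $v=Zh-\delta$. The residual is $R=y-Zb=\varepsilon-v$. The subgradient condition for optimality in block $j$ is
$$\|Z_j'R\|\le\lambda_j,\qquad b_j'Z_j'R=\lambda_j\|b_j\|.\tag3$$
It holds for $j\in S\cup\operatorname{supp}b$, because those blocks can be varied freely.

*The error.* For $j\in S$ we have $\|Z_j'v\|\le\lambda_j+g_j$. For $j\notin S$ we have $h_j=b_j$, so $h_j'Z_j'v\le(g_j-\lambda_j)\|b_j\|\le0$. Since $h$ is admissible,
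$$\|Zh\|^2-\langle Zh,\delta\rangle=\langle Zh,v\rangle\le D\|h\|\le D\|Zh\|/\sqrt a.$$
Thus $\|Zh\|\le D/\sqrt a+\|\delta\|$, which gives both stated bounds.

*The cap can be removed.* Let $T=\{j\notin S:\|Z_j'R\|\ge\lambda_j\}$. By (3), $\operatorname{supp}b\subset S\cup T$. Each $j\in T$ has $\|Z_j'v\|\ge\lambda_j-g_j$. Since $\|Z_N'v\|\le\|Z_N\|\Delta$, condition (2) forces $|T|\le t$.

Every vector supported on $S\cup T$ is therefore admissible, so (3) holds on $S\cup T$. Outside this set, $b_j=0$ and $\|Z_j'R\|<\lambda_j$, so (3) holds there too. Hence $b$ is a global minimizer.

All minimizers have the same residual, by strict convexity of the squared norm. They are thus supported on $S\cup T$, where $Z$ is injective. ∎

## 4. Proof of the main theorem

Let $\nu_j=\max_\ell\sum_i\phi_\ell(X_{ij})\le n$. Jensen's inequality gives $(u'\phi)^2\le\sum_\ell u_\ell^2\phi_\ell$, and hence
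$$\|Z_ju\|^2+n(u'\bar\phi_j)^2=\sum_i(u'\phi(X_{ij}))^2\le\nu_j\|u\|^2.\tag4$$
In particular $\|Z_j\|^2\le\nu_j$. For $h=b-\beta$ we have
$$b_j'\psi_j-f_j=h_j'\phi-h_j'\bar\phi_j+(s_j-f_j)-P_ns_j(X_j).$$
Since $Ef_j(X_j)=0$, inequality (4) converts coefficient errors to function errors:
$$\sum_j\|b_j'\psi_j-f_j\|_2^2\lesssim\sum_j\Big(\frac1m+\frac{\nu_j}n\Big)\|h_j\|^2+O_P(n^{-1}+m^{-2d}).\tag5$$

**Lemma 2.** *Under (A1)–(A4), $E(g_j^2\mid\mathbf X)\lesssim n$, and whp:*

- *(a) $\max_j\nu_j\lesssim n/m+L$ and $\max_{j\in S}\nu_j\lesssim n/m$;*
- *(b) $\max_jg_j\lesssim\sqrt{nL}$;*
- *(c) $\|Zh\|^2\gtrsim(n/m)\|h\|^2$ for all $h\in V^p$ supported on $S$.*

*Proof.* (a) Since $e^x\le1+2x$ on $[0,1]$, we have $E\exp\sum_i\phi_\ell(X_{ij})\le\exp(Cn/m)$. Apply Markov's inequality and a union bound over the $pm$ pairs $(j,\ell)$. For $j\in S$ there are only $qm$ pairs, and $\log m\lesssim n/m$.

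(b) The nonzero columns $z_\ell$ of $Z_j$ satisfy $\sum_\ell\|z_\ell\|^2\le n$. So $g_j^2/n$ is at most a convex combination of the variables $(z_\ell'\varepsilon/\|z_\ell\|)^2$. Given $\mathbf X$, these are squares of uniformly sub-Gaussian variables. By Jensen's inequality, $E(\exp(cg_j^2/n)\mid\mathbf X)\le2$ for some $c>0$. This gives the moment bound and, by a union bound, (b).

(c) The vector $U=(\phi(X_j))_{j\in S}$ has $\|U\|^2\le q$. Computing variances shows that $P_nU$ and $P_nUU'$ are within $O_P(n^{-1/2})$ of their means, in Euclidean and Frobenius norm. Therefore
$$\|Z_S'Z_S/n-\operatorname{Cov}U\|=O_P(n^{-1/2})=o_P(1/m).$$
By (1), it remains to prove the following variant of an inequality of Stone [S], for bounded functions $u_i$ and each $j\in S$:
$$\operatorname{Var}\sum_{i\in S}u_i(X_i)\gtrsim Q([0,1]),\qquad\text{where }Q(I)=\min_c\int_I(u_j-c)^2.$$

By (A4), every $x\in[0,1]$ lies in the $j$th side $I$ of a relatively open box on which the density of $(X_i)_{i\in S}$ is bounded away from zero. The coordinates are independent under the uniform law on this box. So the variance above is at least a constant times $Q(I)$.

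If intervals $I$ and $J$ overlap, their minimizing constants satisfy
$$|I\cap J|\,(c_I-c_J)^2\le2Q(I)+2Q(J).$$
Hence $Q(I\cup J)\lesssim Q(I)+Q(J)$. A finite chain of overlapping sides covers $[0,1]$, which proves the claim. ∎

**Proof of Theorem 1.** Whp no block in $S$ is deleted. We apply Lemma 1 to the remaining blocks, with $t=0$ and $a\asymp n/m$.

For $j\in S$ we have $g_j=O_P(\sqrt n)$ and $\lambda_j=O_P(\tau/\sqrt m)$. Hence
$$\Delta=O_P\big(\sqrt m+\tau/\sqrt n+\sqrt n\,m^{-d}\big).\tag6$$
The hypotheses of Lemma 1 reduce to
$$\lambda_j>g_j+\|Z_j\|\Delta\qquad\text{for all remaining }j\notin S.\tag7$$
Use $\|Z_j\|\le\sqrt n$ for the middle term of (6), and $\|Z_j\|\lesssim\sqrt{n/m}+\sqrt L$ for the other two. This gives
$$\max_{j\notin S}\,(g_j+\|Z_j\|\Delta)=O_P\big(\sqrt{nL}+\tau+nm^{-d-1/2}\big)=o_P(\tau r_n).$$
By (B1), $\max_{j\notin S}\tau r_n/\lambda_j=O_P(1)$. So (7) holds whp.

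Lemma 1 now shows that whp $\hat\beta$ is unique and supported in $S$, with $\|\hat\beta-\beta\|^2/m\lesssim\Delta^2/n$. By (6), this is the stated rate, and it tends to zero. Since $\|\beta_j\|^2\asymp m$ on $S$, no block of $\hat\beta$ in $S$ vanishes. Finally, (5) gives the rate for the functions. ∎

## 5. The initial step and the two-step procedure

We first transfer (SRC) to the sample by the usual net argument [BDDW]. This step is unnecessary if the condition is assumed for the sample, as in [WH].

**Lemma 3.** *Assume (SRC), or assume (D) and let $k=k_n$ be arbitrary. For each $\eta\in(0,1)$ there is $c_\eta>0$ such that, if $k(m+L)\le c_\eta n/m$, then whp*
$$(1-\eta)c_*\frac nm\|h\|^2\le\|Zh\|^2\le(1+\eta)c^*\frac nm\|h\|^2$$
*for all $h\in V^p$ with at most $k$ nonzero blocks.*

*Proof.* Fix such an $h$ of norm one. Let $W$ be $\sum_jh_j'\phi(X_j)$ minus its mean. We claim that
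$$EW^{2s}\le C^ss!/m\qquad(s=1,2,\dots).\tag8$$
Under (SRC), this follows from $|W|\le2\sqrt k$ and $EW^2\le c^*/m$.

Under (D), it suffices to treat the uniform law, since changing the density and recentering cost at most a factor $C^s$. Then $W$ is a sum of independent centered terms $W_j$, with $\sum W_j^2\le4$ and $E\sum W_j^2\lesssim1/m$. Symmetrization and Khintchine's inequality give $EW^{2s}\le8^ss!\,E(\sum W_j^2)^s$, proving (8).

By (8), $W$ is sub-Gaussian, and $W^2$ satisfies Bernstein's moment condition with variance factor $O(1/m)$ and scale $O(1)$ [BLM, §2.8]. Hence each of $|P_nW^2-EW^2|$ and $(P_nW)^2$ exceeds $\eta c_*/(4m)$ with probability at most $2\exp(-cn/m)$. Note that $\|Zh\|^2/n=P_nW^2-(P_nW)^2$.

There are at most $p^k$ maximal supports. The unit sphere on each has a $1/4$-net of size at most $9^{km}$, and such a net controls the norm of a quadratic form within a factor of two. The total failure probability is at most $4\exp\{3k(m+L)-cn/m\}$. Take $c_\eta=c/6$. ∎

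**Proof of Theorem 2.** In case (a), take $t=k-q$, so that $t+1>\kappa q$. In case (b), take $t=\lceil M(1+\omega)\rceil$ for a large constant $M$, and put $k=q+t$. We then choose a small $\eta$, a small $c_0$ and a large $C_0$, in that order. Each $n$ falls in one of two ranges.

*Suppose $L\le c_0n/m$.* Lemma 3 applies, because $m=o(n/m)$ and $\omega(m+L)\lesssim nm^{-2d}=o(n/m)$. By Lemma 2(b), whp $\max_jg_j\le\eta\lambda$. Take $a=(1-\eta)c_*n/m$. For $|N|=t+1\le k$,
$$\|Z_N\|\Delta\le(1+O(\eta))\,\lambda\big(\sqrt{\kappa q}+C\sqrt\omega\big)\le\theta\lambda\sqrt{t+1}.\tag9$$
By the choice of $t$, the last inequality holds with a fixed $\theta<1$ for all small $\eta$ and large $n$. Taking $\eta<1-\theta$ verifies (2).

Lemma 1 gives uniqueness and statements 1 and 3. Statement 2 follows because $\|\beta_j\|^2\asymp m$ on $S$. The function bound follows from (5) and Lemma 2(a).

*Suppose $L>c_0n/m$.* Whp $\max_j\|Z_j\|^2\lesssim L$ and $\|y\|^2\lesssim n$. For large $C_0$ this gives $\max_j\|Z_j'y\|<\lambda$, so zero is the unique minimizer. Here $m\lambda^2/n^2\gtrsim1$, so all the assertions are immediate. ∎

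**Proof of Theorem 3.** We have $mL/n\to0$. By Theorem 2, whp
$$\|\tilde\beta-\beta\|\lesssim m\sqrt{L/n}=o(\sqrt m).$$
So in the adaptive step, $\lambda_j\lesssim\tau/\sqrt m$ on $S$, while $\min_{j\notin S}\lambda_j/\sqrt n\to\infty$ in probability. By (6), $\Delta=O_P(\sqrt m)$, and thus $\max_j\|Z_j\|\Delta=O_P(\sqrt n)$. Condition (7), and with it the rest of the proof of Theorem 1, follows once we show
$$\max_{j\in\operatorname{supp}\tilde\beta}g_j=O_P(\sqrt n).\tag{10}$$

To do so, we place $\operatorname{supp}\tilde\beta$ in a small set determined by $\mathbf X$. Let $b^\circ$ be the group Lasso with $\varepsilon$ replaced by zero, and let $R^\circ$ be its residual. The proof of Theorem 2 applies to it. By Lemma 1 and (9), whp $\|Z_N'R^\circ\|\le\theta\lambda\sqrt{t+1}$ whenever $|N|=t+1$, where $t=k-q$. Hence whp
$$T^\circ=\{j\notin S:\|Z_j'R^\circ\|>\theta\lambda\}$$
has at most $t$ elements.

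Let $u=\tilde\beta-b^\circ$, and let $\tilde R=R^\circ+\varepsilon-Zu$ be the residual of $\tilde\beta$. Condition (3) for the two minimizers gives $\langle Zu,\tilde R-R^\circ\rangle\ge0$. Whp $u$ has at most $2k$ nonzero blocks and $\|u\|\lesssim m\lambda/n$. Therefore
$$\|Zu\|^2\le\langle Zu,\varepsilon\rangle\le\eta\lambda\sqrt{2k}\,\|u\|\le C\eta\lambda^2m/n,$$
with $C$ independent of $\eta$. For small $\eta$ it follows that
$$\max_j\|Z_j'(\tilde R-R^\circ)\|\le(\eta+C'\sqrt\eta)\lambda<(1-\theta)\lambda.$$
Every selected $j$ has $\|Z_j'\tilde R\|=\lambda$, so it lies in $S\cup T^\circ$. This set depends only on $\mathbf X$, and $E(g_j^2\mid\mathbf X)\lesssim n$. This proves (10). ∎

## 6. Why the corrections are needed

These examples are not used in the proofs. All satisfy (A1)–(A4) with $q=1$, $d=2$ and independent $N(0,1)$ errors. We use linear splines on $m-1$ equal cells, and $\lambda=C_0\sqrt{nL}$ for any sufficiently large $C_0$. In Examples 1–3, $f_1(x)=\cos2\pi x$, $X_1$ is uniform, and $m\asymp n^{1/5}$.

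### Example 1: the group Lasso can be inconsistent

Choose a smooth positive density $\rho$ and a smooth function $w$ with
$$|w|\le4,\qquad\int w\rho=0,\qquad\int w^2\rho=8.$$
We can make $\|w\|_2$ arbitrarily small: take $\rho$ symmetric and concentrated near $1/2$, and $w$ antisymmetric and supported near $1/2$. Let $\gamma\in V$ be defined from $w$ as $\beta_1$ is from $f_1$. By (1), we can arrange $\|\gamma\|\le\|\beta_1\|/8$ for large $n$.

Given $X_1$, let $X_2,X_3,\dots$ be independent with density $\rho(x)\{1+f_1(X_1)w(x)/8\}$. Then $E(w(X_j)\mid X_1)=f_1(X_1)$. For each fixed $k$, all $k$-dimensional marginal densities are uniformly bounded above and away from zero.

Take $p=n$. Put $b_1^*=0$ and $b_j^*=\gamma/(p-1)$ for $j\ge2$. Up to a constant, $y=Zb^*+\delta^*+\varepsilon$, where $E\|\delta^*\|^2\lesssim n/p+nm^{-4}\lesssim m$. Whp $\max_jg_j\le\lambda/2$, and then $F(\tilde\beta)\le F(b^*)$ gives
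$$\sum_j\|\tilde\beta_j\|\le3\|\gamma\|+\|\delta^*\|^2/\lambda\le\tfrac38\|\beta_1\|+o_P(1).$$
Thus whp $\|\tilde\beta_1-\beta_1\|^2\gtrsim m$. This contradicts Theorems 1(iii) and 2(iii) and Corollary 1(ii) of [HHW].

### Example 2: the printed window for $\tau$ fails, even under (D)

Use the same design with $p=2$, and let $\tau=o(m\sqrt L)$. For instance, $\tau=m$ satisfies the conditions of [HHW, Corollary 2].

Put $u=Z_1\beta_1-Z_2\gamma$. By Theorem 2, $\|\tilde\beta_1-\beta_1\|=o_P(\sqrt m)$. So (3) gives $\langle u,\tilde R\rangle\gtrsim\lambda\sqrt m$ whp, where
$$\tilde R=\varepsilon+\delta-Z_1(\tilde\beta_1-\beta_1)-Z_2\tilde\beta_2.$$
Up to centering and an error $O(m^{-2})$, the entries of $u$ are $f_1(X_{i1})-w(X_{i2})$. Given the first covariate, these are independent, bounded and centered. Hence $\|u\|\lesssim\sqrt n$ and $\|Z_1'u\|=O_P(\sqrt n)$.

The first three terms of $\tilde R$ therefore contribute $O_P(\sqrt{nm})=o_P(\lambda\sqrt m)$ to $\langle u,\tilde R\rangle$. The last contributes at most $Cnm^{-1/2}\|\tilde\beta_2\|$. It follows that whp $\|\tilde\beta_2\|\gtrsim m\sqrt{L/n}$.

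Both adaptive penalties are now $o_P(\sqrt n)$. By (3) and Lemma 3, $\hat\beta$ is within $o_P(m/\sqrt n)$ of the least-squares estimator in $V^2$. Given $\mathbf X$, the second block of that estimator is Gaussian in dimension $m-1$, and whp its covariance is at least $c(m/n)I$. Whatever its mean, its norm is whp at least $c'm/\sqrt n$. So whp $\hat\beta_2\ne0$, and selection fails.

### Example 3: under (A1)–(A4) alone, no tuning works

Let $p=n$ and $X_j=X_1+G_j/j!\pmod 1$ for $j\ge2$, with independent standard normal $G_j$. The pair $(X_1,X_n)$ is exchangeable. Condition on this pair. The Kullback–Leibler divergence between the law of the sample and its law with columns $1$ and $n$ swapped is then at most
$$\frac n{2(n!)^2}\Big(4\pi^2+\sum_{1<j<n}(j!)^2\Big)\to0.$$
So any procedure that treats the covariates symmetrically selects exactly $\{1\}$ with probability at most $1/2+o(1)$.

### Example 4: with too few knots, the model size is unbounded

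Take $m\asymp n^{1/7}$, $p=\lceil\log n\rceil$ and $f_1(x)=x^2-1/3$. Let $X$ have density
$$1+\frac1{2p}\cos(2\pi(m-1)x_1)\sum_{j\ge2}\cos2\pi x_j,$$
which satisfies (D).

The first cosine is orthogonal to all our splines, so the vectors $\phi(X_j)$ are mutually uncorrelated. Hence $\sum_{i\ne j}\|Z_i'Z_j\|=O_P(p^2\sqrt n)$. The integral of that cosine against $f_1$ is $1/(2\pi^2(m-1)^2)$. For $j\ge2$ this gives $\|\operatorname{Cov}(\phi(X_j),Y)\|\asymp m^{-5/2}/p$. Consequently, whp
$$\min_{j\ge2}\|Z_j'y\|\gtrsim n^{9/14}/p.$$
By Theorem 2, whp $\|\tilde\beta\|\lesssim\sqrt m$. If some $\tilde\beta_j$ with $j\ge2$ were zero, (3) would give
$$\|Z_j'y\|\le\lambda+O_P(p^2\sqrt{nm})=O_P(p^2n^{8/14}).$$
So whp all $p-1$ zero components are selected, contradicting [HHW, Theorem 1(i)].

## References

- [BDDW] R. Baraniuk, M. Davenport, R. DeVore and M. Wakin. A simple proof of the restricted isometry property for random matrices. *Constr. Approx.* 28 (2008).
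- [BZ] P. C. Bellec and C.-H. Zhang. De-biasing the Lasso with degrees-of-freedom adjustment. arXiv:1902.08885.
- [BC] A. Belloni and V. Chernozhukov. Least squares after model selection in high-dimensional sparse models. *Bernoulli* 19 (2013).
- [BRT] P. Bickel, Y. Ritov and A. Tsybakov. Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* 37 (2009).
- [BLM] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford, 2013.
- [dB] C. de Boor. *A Practical Guide to Splines*, revised edition. Springer, 2001.
- [F] S. Foucart. The sparsity of LASSO-type minimizers. arXiv:2209.04986.
- [HHW] J. Huang, J. L. Horowitz and F. Wei. Variable selection in nonparametric additive models. *Ann. Statist.* 38 (2010), 2282–2313.
- [K] K. Kato. Two-step estimation of high dimensional additive models. arXiv:1207.5313.
- [LPGT] K. Lounici, M. Pontil, S. van de Geer and A. Tsybakov. Oracle inequalities and optimal inference under group sparsity. *Ann. Statist.* 39 (2011).
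- [S] C. J. Stone. Additive regression and other nonparametric models. *Ann. Statist.* 13 (1985).
- [W] M. J. Wainwright. Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). *IEEE Trans. Inform. Theory* 55 (2009).
- [WH] F. Wei and J. Huang. Consistent group selection in high-dimensional linear regression. *Bernoulli* 16 (2010), 1369–1384.
- [ZH] C.-H. Zhang and J. Huang. The sparsity and bias of the Lasso selection in high-dimensional linear regression. *Ann. Statist.* 36 (2008).
- [Z] R. Y. Zhang. Sharp restricted isometry thresholds for global minima of rank-restricted matrix LASSO. arXiv:2608.29018 (2026).
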